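\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\fii{\varphi}
\newcommand\ep{\varepsilon}
\newcommand\sset{\subseteq}
\newcommand\nsset{\nsubseteq}
\newcommand\bez{\smallsetminus}
\newcommand\nul{\varnothing}
\newcommand\two{\mathbf2}
\newcommand\dom{\mathbf d}
\newcommand\dual{\mathrm d}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\cln[1]{\mathrm{#1}}
\newcommand\ET{{\textstyle\bigwedge}}
\newcommand\LOR{{\textstyle\bigvee}}
\newcommand\hard{\rightsquigarrow}
\newcommand\ptime{\mathbf P}
\newcommand\np{\mathbf{NP}}
\newcommand\conp{\mathbf{coNP}}
\newcommand\codp{\mathbf{coDP}}
\newcommand\nci{\mathbf{NC}^1}
\newcommand\EXP{\mathbf{EXP}}
\newcommand\EEXP{\mathbf{2EXP}}
\newcommand\tpt{\mathbf\Theta^{\mathbf P}_2}
\newcommand\cmp{\textnormal{CMP}}
\newcommand\gen{\textnormal{GEN}}
\renewcommand\theenumi{\roman{enumi}}
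\renewcommand\labelenumi{\textup{(\theenumi)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{On the complexity of clone membership\\over arbitrary bases and domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clone membership problem ($\cmp$) asks whether a function $f$ is a composition of functions from a finite set~$F$,
where all functions are given by circuits. Je\v r\'abek~\cite{jer} proved that the Boolean problem is $\tpt$-complete.
For its restriction $B$-$\cmp$ to circuits over a fixed basis~$B$, he left infinitely many monotone cases open, and
needed randomized reductions in infinitely many others. We prove that $B$-$\cmp$ is $\tpt$-complete under deterministic
logspace reductions whenever the clone generated by~$B$ has infinitely many subclones, even if the input is given by
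formulas. This condition is optimal, and it completes the classification: every $B$-$\cmp$ is $\tpt$-complete,
$\codp$-complete, or in~$\ptime$.

We also classify, for all~$B$, the problems obtained by fixing $F$ or fixing~$f$. Finally, we show that on every finite
domain with at least three elements, $\cmp$ is $\EEXP$-complete, already for a fixed~$F$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The functions computable by circuits with gates from a set~$F$ form the \emph{clone} $[F]$ generated by~$F$. To compare
the expressive power of two sets of gates, connectives, or algebraic operations, one has to decide statements of the
form $f\in[F]$. This is the \emph{clone membership problem}. For functions given by tables, it is
$\EXP$-complete~\cite{bjs,mas}, and Kozik~\cite{kozik} showed that this holds for one particular~$F$ on a suitable finite
domain. We are concerned with the version $\cmp$ in which the functions are given by circuits.

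On the Boolean domain, Je\v r\'abek~\cite{jer} proved that $\cmp$ is complete for $\tpt=\ptime^{\|\np}$. He then asked how
far this theorem extends to the problems $B$-$\cmp$, where the input circuits may only use gates from a fixed finite
set~$B$. If $[B]$ has finitely many subclones, he showed that $B$-$\cmp$ is in~$\ptime$ or $\codp$-complete. Out of the
infinitely many remaining clones~$[B]$, he obtained $\tpt$-completeness for the four that contain all idempotent
functions, and $\tpt$-completeness under randomized reductions for the other non-monotone ones. The monotone case was
posed as an open problem \cite[Problem~4.15]{jer}; for all but finitely many of these clones, even $\np$-hardness was left
open.

The reduction in~\cite{jer} substitutes CNFs into a large threshold function, and randomness is used to express this
function over~$B$. Kozachinskiy and Podolskii~\cite{kp} have since given explicit polynomial-size circuits for the
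$(n+1)$-out-of-$(kn+1)$ threshold function with $2$-out-of-$(k+1)$ gates, of depth $O(\log n)$ for $k=2$, and
$O(\log^2n)$ for $k\ge3$. Such results bear on the need for randomness, but they do not help with the negations in the
CNFs, which are the obstacle for monotone bases.

Our main result (Theorem~\ref{thm:main}) is that \emph{$B$-$\cmp$ is $\tpt$-complete under deterministic logspace
reductions for every $B$ such that $[B]$ has infinitely many subclones}, for circuits as well as formulas. No other
basis has this property unless the polynomial hierarchy collapses. In place of threshold functions, we use monotone
DNFs of hypergraphs. Their position in the lattice of clones is determined by the chromatic number, a connection that goes
back to Benzaken~\cite{benz}, and chromatic numbers can count satisfiable formulas, as in Wagner~\cite{wag87}. The
point that makes this work over weak bases is that one clique of constant size in the hypergraph suffices to write the
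whole DNF as a short $B$-formula. We also find that $\cmp$ is $\tpt$-complete for a pair of monotone $2$-DNFs.

Next, we consider the problems $B$-$\cmp_C$ and $B$-$\cmp^f$, in which the clone $C=[F]$ or the function~$f$,
respectively, is fixed. B\"ohler and Schnoor~\cite{bs} classified most of the former, and one of their open cases was
settled in~\cite{jer}. The latter were classified in~\cite{jer} for functionally complete~$B$ only. We determine, for
each~$B$, which properties of $[F]$ can be decided in polynomial time, and show that all the others are $\np$-hard or
$\conp$-hard (Theorem~\ref{thm:gen}). This yields complete classifications of both families (Theorems \ref{thm:fixC}
and~\ref{thm:fixf}).

Lastly, we settle the complexity of $\cmp$ on all the remaining finite domains. As soon as there are three elements, it is
$\EEXP$-complete, even for a fixed finitely generated clone (Theorem~\ref{thm:dom}).

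\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean functions and clones}

Our notation follows~\cite{jer}. We put $\two=\{0,1\}$, and all functions have positive arity. A \emph{clone} is a set
of operations that contains the projections and is closed under composition. We write $[F]$ for the least clone
including~$F$, and $C\sqcup C'=[C\cup C']$. The \emph{dual} of a Boolean function~$f$ is
$f^\dual(\vec x)=\neg f(\neg\vec x)$; dualization is an automorphism of the lattice of Boolean clones. The function
$\theta^n_t$ is true iff at least $t$ of its $n$ arguments are, and $+$ is addition modulo~$2$.

The clones of monotone, affine, and self-dual functions are $\cln M$, $\cln A$, and~$\cln D$. Further,
$\ET=[\land,0,1]$, $\LOR=[\lor,0,1]$, $\top$ consists of all Boolean functions, and $\bot$ of the projections.

We identify an assignment with the set of variables that it makes true. Let $\chi(f)$ be the least number of sets from
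$f^{-1}(0)$ that cover all variables of~$f$, or $\infty$ if there is no such cover. For $k\ge1$, put
\[\cln T^k_1=\{f:\chi(f)>k\}.\]
This is the clone of functions preserving the relation $\two^k\bez\{\vec0\}$. The clone
$\cln T^\infty_1=\bigcap_k\cln T^k_1$ consists of the functions bounded below by a variable. Let $\cln T^k_0$ be the dual
of~$\cln T^k_1$. For $\alpha\in\two$, the clone $\cln P_\alpha=\cln T^1_\alpha$ is defined by
$f(\alpha,\dots,\alpha)=\alpha$, and $\cln P=\cln P_0\cap\cln P_1$. Juxtaposition of names means intersection; for
example, $\cln{MPT}^1_\alpha=\cln{MP}$. Notice that $\chi(\theta^{k+1}_2)=k+1$. In particular, neither $\land$ nor
$\theta^3_2$ is in~$\cln T^3_1$.

We call a monotone clone \emph{small} if it is included in $\ET$, $\LOR$, $\cln{MT}^\infty_0$, or $\cln{MT}^\infty_1$,
and \emph{large} otherwise. We need the following parts of Post's description of the Boolean clones~\cite{post} (see
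\cite{lau}, or the diagram in \cite[Fig.~1]{jer}).

\begin{Fact}\label{fact:post}
All Boolean clones are finitely generated, and the following hold, where $\alpha\in\two$.
\begin{enumerate}
\item\label{p:inf}
A clone has infinitely many subclones iff it includes some $\cln{MPT}^k_\alpha$ with $k<\infty$. The other clones are
$\cln T^\infty_\alpha$, $\cln{PT}^\infty_\alpha$, $\cln D$, $\cln{DP}$, $\cln{DM}$, the small monotone clones, and the
subclones of~$\cln A$.
\item\label{p:small}
Each small monotone clone is the intersection of $\cln M$ with some of $\cln P_0$, $\cln P_1$, $\ET$, $\LOR$,
$\cln T^\infty_0$, $\cln T^\infty_1$.
\item\label{p:large}
The large monotone clones are $\cln M$, $\cln{MT}^k_\alpha$ and $\cln{MPT}^k_\alpha$ for $1\le k<\infty$, and the minimal
clone $\cln{DM}=[\theta^3_2]$. Inclusion among the large subclones of $\cln{MP}$ is generated by the covering relations
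$\cln{MPT}^{k+1}_\alpha\subsetneq\cln{MPT}^k_\alpha$ and $\cln{DM}\subsetneq\cln{MPT}^2_\alpha$.
\item\label{p:rest}
The clones included in neither $\cln M$ nor~$\cln A$ are $\top$, $\cln D$, $\cln{DP}$, and $\cln T^k_\alpha$,
$\cln{PT}^k_\alpha$ for $1\le k\le\infty$. The minimal ones among them are $\cln{DP}$ and $\cln{PT}^\infty_\alpha$. The
clones between $\cln{PT}^\infty_\alpha$ and~$\cln P$ are the $\cln{PT}^k_\alpha$. If $K$ is $\cln D$ or
$\cln T^k_\alpha$, then $K\cap\cln P$ is a maximal subclone of~$K$.
\end{enumerate}
\end{Fact}

\subsection{Computational complexity}

Hardness always refers to deterministic logspace many-one reductions. The class $\tpt$ is polynomial time with
non-adaptive access to an $\np$~oracle, $\codp$ consists of unions of an $\np$~language and a $\conp$~language, and
$\EEXP$ is deterministic time $2^{2^{n^{O(1)}}}$.

Let $B$ be a finite set of Boolean functions. An instance of $B$-$\cmp$ consists of $B$-circuits for a function~$f$ and for
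the members of a finite set~$F$, and the question is whether $f\in[F]$. In $B$-$\cmp_C$, only $f$ is given, and we ask if
it belongs to a fixed clone~$C$. In $B$-$\cmp^f$, the function $f$ is fixed, and only $F$ is given. We omit $B$ if it is
$\{\land,\lor,\neg\}$.

Each of these problems has a variant with formulas in place of circuits. \emph{All our statements about Boolean problems
hold for both variants}, and membership in~$\ptime$ improves to membership in~$\nci$ for formulas. For the latter, we use
that formulas can be evaluated in~$\nci$~\cite{buss}.

\begin{Fact}[{Je\v r\'abek \cite[Thms.\ 3.4, 4.2, 4.6]{jer}}]\label{fact:jer}
Let $B$ be a finite set of Boolean functions.
\begin{enumerate}
\item\label{j:ub} $B\text-\cmp\in\tpt$, $B\text-\cmp_C\in\conp$ for all~$C$, and $B\text-\cmp^f\in\np$ for all~$f$.
\item\label{j:p} If $[B]$ is a small monotone clone, $\cln{DM}$, or a subclone of~$\cln A$, then $B\text-\cmp\in\ptime$.
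\item If $[B]$ is $\cln T^\infty_\alpha$, $\cln{PT}^\infty_\alpha$, $\cln D$, or $\cln{DP}$, then $B$-$\cmp$ is
$\codp$-complete.
\end{enumerate}
\end{Fact}

The next normal form is due to Wagner~\cite{wag90} and Buss and Hay~\cite{bh}; we use it as stated in
\cite[L.~3.10]{jer}. We assume throughout that CNFs have at least one clause, and no empty clause.

\begin{Fact}\label{fact:theta}
If $L\in\tpt$, we can compute in logspace from a string~$w$ a sequence of CNFs $\fii_0,\dots,\fii_{2n-1}$ such that for
some $0<j\le2n$, the satisfiable ones are exactly $\fii_0,\dots,\fii_{j-1}$, and $w\in L$ iff $j$ is even.
\end{Fact}

For a clone~$C$, a \emph{$C$-formula} is a formula over some fixed finite subset of~$C$. A formula produced by a reduction
is \emph{shallow} if it is computable in logspace and its depth is logarithmic in the length of the input. CNFs and DNFs
can be written as shallow formulas. Replacing each gate with a fixed formula preserves shallowness, since the depth
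grows by a constant factor, and this keeps the size polynomial. In particular, shallow $C$-formulas can be converted to
shallow $B$-formulas whenever $C\sset[B]$ \cite[L.~2.3]{jer}.

\section{The complexity of $B$-$\cmp$}\label{sec:main}

This section proves the main theorem. In Section~\ref{sec:hyper}, we determine the clones generated by DNFs of
hypergraphs, and we express these DNFs over weak bases. The reduction follows in Section~\ref{sec:hardness}.

\subsection{Functions defined by hypergraphs}\label{sec:hyper}

We begin with a form of the familiar device of simulating a constant by a variable (cf.\ Lewis~\cite{lewis} and the proof
of \cite[Thm.~4.12]{jer}). Its second part will only be needed in Section~\ref{sec:prop}.

\begin{Lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item\label{l:mon} If $\psi$ is a shallow $\{\land,\lor\}$-formula, then $x\lor\psi$ has a shallow
$\cln{MPT}^\infty_1$-formula.
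\item\label{l:gen} If $\psi$ is a shallow $\{\land,\lor,\neg\}$-formula, then $x\lor(y\land\psi)$ has a shallow
$\cln{PT}^\infty_1$-formula.
\end{enumerate}
\end{Lem}
\begin{proof}
(\ref{l:mon}): Replace each leaf $u$ with $x\lor u$, and each gate $a\land b$ with $x\lor(a\land b)$. By induction, a
subformula $\psi'$ turns into a formula for $x\lor\psi'$. Both $\lor$ and $x\lor(a\land b)$ are in
$\cln{MPT}^\infty_1$.

(\ref{l:gen}): Replace each leaf $u$ with $x\lor(y\land u)$, each $a\land b$ with $x\lor(a\land b)$, and each $\neg a$ with
$x\lor(y\land\neg a)$. These functions are in $\cln{PT}^\infty_1$, and $\psi'$ turns into a formula for
$x\lor(y\land\psi')$.
\end{proof}

A \emph{hypergraph} $H=\p{V,E}$ is a finite set~$V$ with a family $E$ of subsets of size at least~$2$, called edges. A
subset of~$V$ is \emph{independent} if it includes no edge, and a \emph{clique} if all its two-element subsets are edges.
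The \emph{chromatic number} $\chi(H)$ is the least number of independent sets covering~$V$. If $E\ne\nul$, we define a
function of the variables $x_v$, $v\in V$, by
\[f_H=\bigvee_{e\in E}\bigwedge_{v\in e}x_v.\]
The first two parts of the next lemma express the classical link between colourings and Post's classes
(cf.~\cite{benz}). The third part is what allows us to use it in reductions.

\begin{Lem}\label{lem:hyper}
Fix $k\ge1$, and let $H$ be a hypergraph with at least one edge.
\begin{enumerate}
\item\label{h:mem} $f_H\in\cln{MPT}^k_1$ iff $\chi(H)>k$.
\item\label{h:gen} If $\chi(H)\ge4$, then $[f_H]=\cln{MPT}^{\chi(H)-1}_1$.
\item\label{h:fla} If $H$ has a clique of size $k+1$, then $f_H$ has a shallow $\cln{MPT}^k_1$-formula.
\end{enumerate}
\end{Lem}
\begin{proof}
(\ref{h:mem}): We have $f_H\in\cln{MP}$, and $f_H^{-1}(0)$ is the family of independent sets. Hence
$\chi(f_H)=\chi(H)$.

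(\ref{h:gen}): Singletons are independent, so $\chi(H)$ is finite, and $f_H\notin\cln T^\infty_1$. Also
$f_H\notin\cln T^\infty_0$: if $f_H\le x_v$, then $V\bez\{v\}$ is independent, and $\chi(H)\le2$. Every small subclone of
$\cln{MP}$ is included in $\cln T^\infty_0$ or $\cln T^\infty_1$, hence $[f_H]$ is large. Since
$[f_H]\sset\cln T^3_1$, it contains neither $\theta^3_2$ nor~$\land$, which rules out $\cln{DM}$ and the clones
$\cln{MPT}^j_0$. By Fact~\ref{fact:post}~(\ref{p:large}), $[f_H]=\cln{MPT}^j_1$ for some~$j$, and (\ref{h:mem}) gives
$j=\chi(H)-1$.

(\ref{h:fla}): Find a clique $\{v_0,\dots,v_k\}$ by exhaustive search. Any two of its vertices form an edge, thus
\[f_H=\theta^{k+1}_2(x_{v_0},\dots,x_{v_k})\lor f_H.\]
Take the formula for $x\lor f_H$ from Lemma~\ref{lem:lift}~(\ref{l:mon}), where $x$ is a new variable, and substitute
$\theta^{k+1}_2(x_{v_0},\dots,x_{v_k})$ for~$x$. All gates of the result are in $\cln{MPT}^k_1$.
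\end{proof}

\subsection{Hardness of $B$-$\cmp$}\label{sec:hardness}

We need hypergraphs that contain a clique of prescribed size, and whose chromatic number records how many of the given
CNFs are satisfiable. Adding up chromatic numbers for this purpose is an idea from Wagner~\cite{wag87}.

\begin{Lem}\label{lem:count}
Fix $k\ge1$. Given CNFs $\fii_0,\dots,\fii_{n-1}$, $n\ge1$, we can construct in logspace a hypergraph
$H_k(\vec\fii)$ with a clique of size $k+1$ such that
\[\chi\bigl(H_k(\vec\fii)\bigr)=k-1+3n-s,\]
where $s$ is the number of $i<n$ such that $\fii_i$ is satisfiable.
\end{Lem}
\begin{proof}
For a single CNF $\fii$, define $H_\fii$ as follows. Its vertices are the literals $u,\neg u$ for all variables $u$
of~$\fii$, and one more vertex~$o$. Its edges are the pairs $\{u,\neg u\}$, and the sets $c\cup\{o\}$ for all clauses $c$
of~$\fii$. The positive literals, the negative literals, and $\{o\}$ are three independent sets, so
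$2\le\chi(H_\fii)\le3$. A partition of the vertices into two classes has both classes independent iff the class without~$o$
contains exactly one literal from each pair, and meets every clause. Thus, $\chi(H_\fii)=2$ iff $\fii$ is satisfiable.

Let $H_k(\vec\fii)$ be the disjoint union of $H_{\fii_0},\dots,H_{\fii_{n-1}}$ and $k-1$ one-vertex hypergraphs, with all
pairs of vertices from different parts added as edges. An independent set lies in a single part, hence the chromatic
numbers of the parts add up. The $k-1$ extra vertices and any pair $\{u,\neg u\}$ from $H_{\fii_0}$ form a clique.
\end{proof}

\begin{Thm}\label{thm:main}
If $[B]$ has infinitely many subclones, then $B$-$\cmp$ is $\tpt$-complete. This remains true if $F$ is required to
have one element.
\end{Thm}
\begin{proof}
The upper bound is Fact~\ref{fact:jer}~(\ref{j:ub}). By Fact~\ref{fact:post}~(\ref{p:inf}) and duality, we may assume
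$\cln{MPT}^k_1\sset[B]$ for some finite~$k$. Increasing $k$ preserves this, so let $k\ge3$.

Let $L\in\tpt$. Given $w$, take $\fii_0,\dots,\fii_{2n-1}$ and~$j$ from Fact~\ref{fact:theta}, and construct
\[H=H_k(\fii_0,\fii_2,\dots,\fii_{2n-2}),\qquad H'=H_k(\fii_1,\fii_3,\dots,\fii_{2n-1}).\]
Both have a clique of size $k+1$, hence we can compute $B$-formulas for $f_H$ and $f_{H'}$ in logspace by
Lemma~\ref{lem:hyper}~(\ref{h:fla}). The chromatic numbers
\[\chi(H)=k-1+3n-\lceil j/2\rceil,\qquad\chi(H')=k-1+3n-\lfloor j/2\rfloor\]
are at least $k+1\ge4$. Parts (\ref{h:mem}) and~(\ref{h:gen}) of Lemma~\ref{lem:hyper} therefore give
\[f_H\in[f_{H'}]\iff\chi(H)\ge\chi(H')\iff j\text{ is even}\iff w\in L.\qedhere\]
\end{proof}

Together with Facts \ref{fact:post}~(\ref{p:inf}) and~\ref{fact:jer}, this covers all bases.

\begin{Cor}\label{cor:tri}
Let $B$ be a finite set of Boolean functions.
\begin{enumerate}
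\item If $B$ is included in $\cln{MT}^\infty_0$, $\cln{MT}^\infty_1$, $\ET$, $\LOR$, $\cln A$, or $\cln{DM}$, then
$B$-$\cmp$ is in~$\ptime$.
\item If $[B]$ is $\cln T^\infty_\alpha$ or $\cln{PT}^\infty_\alpha$ for some $\alpha\in\two$, $\cln D$, or $\cln{DP}$,
then $B$-$\cmp$ is $\codp$-complete.
\item In all other cases, $B$-$\cmp$ is $\tpt$-complete.\qed
\end{enumerate}
\end{Cor}

If $\tpt\sset\codp$, the polynomial hierarchy collapses (Kadin~\cite{kadin}). Barring this, the hypothesis of
Theorem~\ref{thm:main} is thus also necessary.

The same argument lets us restrict the shape of the input formulas instead of their basis. The following result is
optimal in that the problem is trivial for $1$-DNFs.

\begin{Thm}\label{thm:dnf}
Given two monotone $2$-DNFs $f$ and~$g$, it is $\tpt$-complete to decide if $f\in[g]$.
\end{Thm}
\begin{proof}
We replace $H_\fii$ with the graph given by the logspace reductions from satisfiability through not-all-equal
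$3$-satisfiability to $3$-colourability \cite[Thms.\ 9.3, 9.8]{pap}. It consists of triangles $\{o,u,\neg u\}$ for the
variables, and of one triangle for each clause, whose vertices are joined to the respective literals. It is
$3$-colourable iff $\fii$ is satisfiable. It is always $4$-colourable, as the vertices of clause triangles have
degree~$3$. Lemma~\ref{lem:count} now produces graphs, of chromatic number $k-1+4n-s$, and we repeat the proof of
Theorem~\ref{thm:main} with $k=3$.
\end{proof}

\section{Fixed clones and fixed functions}\label{sec:prop}

The problems $B$-$\cmp_C$ and $B$-$\cmp^f$ have two parameters each. To avoid going through all pairs of clones, we
study a more general question in Section~\ref{sec:blocks}, and deduce both classifications in Section~\ref{sec:fixed}.
In this section, $B$ is a finite set of Boolean functions, and $K=[B]$.

\subsection{Properties of the generated clone}\label{sec:blocks}

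For a set $Q$ of subclones of~$K$, let $B$-$\gen_Q$ be the problem to decide if $[F]\in Q$, given a finite set $F$ of
$B$-circuits.

The \emph{type} of a clone $C$ is $C^*=C\sqcup\cln P$, which is the least of $\cln P$, $\cln P_0$, $\cln P_1$, $\top$ that
includes~$C$. We partition the subclones of~$K$ into finitely many \emph{blocks}:
\begin{itemize}
\item If $K\sset\cln A$, each subclone forms a block by itself.
\item If $K\sset\cln M$, each small subclone forms a block by itself, and the large subclones are grouped by type.
\item Otherwise, all subclones are grouped by type.
\end{itemize}
The first two clauses are consistent, as $\cln{AM}=[0,1]$ is small. We will see that the block of $[F]$ is exactly the
information about $[F]$ that is easy to compute.

\begin{Lem}\label{lem:easy}
Given a finite set $F$ of $B$-circuits, the block of $[F]$ is computable in polynomial time. For formulas, it is
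computable in~$\nci$.
\end{Lem}
\begin{proof}
The type is found by evaluating the members of~$F$ at $\vec0$ and~$\vec1$. If $K\sset\cln A$, we test $F\sset C$ for each
of the finitely many $C\sset K$ using Fact~\ref{fact:jer}~(\ref{j:p}).

Let $K\sset\cln M$. By Fact~\ref{fact:post}~(\ref{p:small}) and duality, it remains to test if a monotone function $g$ is in
$\cln T^\infty_1$, and if it is in~$\LOR$. As in the proof of \cite[Thm.~4.2]{jer}, compute the set $I$ of variables $x$
such that $g(\{x\})=1$. Then $g\in\cln T^\infty_1$ iff $I\ne\nul$, and $g\in\LOR$ iff $g(\vec0)=1$ or $g$ is false on the
complement of~$I$. This takes two rounds of parallel evaluations.
\end{proof}

For the lower bounds, we write $C\hard C'$ if $C\sset C'$ are clones, and to each CNF $\fii$ we can assign a shallow
$C'$-formula $g_\fii$ such that
\[C\sqcup[g_\fii]=\begin{cases}C&\text{if $\fii$ is unsatisfiable,}\\C'&\text{if $\fii$ is satisfiable.}\end{cases}\]
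The same formulas show that
\begin{equation}\label{eq:join}
C\hard C'\implies C\sqcup E\hard C'\sqcup E
\end{equation}
for any clone~$E$. Five constructions will be enough. The hardness of the second pair below was shown in
\cite[L.~4.4]{jer}, and the third and fourth have counterparts in \cite{bs,jer}; we give direct proofs in the form that we
need.

\begin{Lem}\label{lem:pairs}
For $\alpha\in\two$ and $1\le k<\infty$, we have:
\begin{enumerate}
\item\label{a} $\cln{MPT}^{k+1}_\alpha\hard\cln{MPT}^k_\alpha$.
\item\label{b} $\cln{DM}\hard\cln{MPT}^2_\alpha$.
\item\label{c} $\bot\hard\cln{PT}^\infty_\alpha$.
\item\label{d} $\bot\hard\cln{DP}$.
\item\label{e} $\cln{PT}^\infty_\alpha\hard\cln{PT}^k_\alpha$.
\end{enumerate}
\end{Lem}
\begin{proof}
By duality, let $\alpha=1$. The variables $x$, $y$, $z$, $\vec v$ below are new.

(\ref{a}): Take $g_\fii=f_{H_k(\fii)}$. By Lemmas \ref{lem:hyper} and~\ref{lem:count}, it has a shallow
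$\cln{MPT}^k_1$-formula, and it is in $\cln{MPT}^{k+1}_1$ iff $\fii$ is unsatisfiable. There is no clone strictly between
the two.

(\ref{b}): Let $f=f_{H_\fii}$, with $H_\fii$ from the proof of Lemma~\ref{lem:count}. In a shallow
$\{\land,\lor\}$-formula for~$f$, replace $a\land b$ with $\theta^3_2(a,b,y)$, and $a\lor b$ with $\theta^3_2(a,b,z)$. The
resulting formula $\psi$ computes $f$ if $\p{y,z}=\p{0,1}$, and $f^\dual$ if $\p{y,z}=\p{1,0}$. Thus,
\[h=\theta^3_2(y,z,\psi)\equiv(y\land z)\lor(z\land f)\lor(y\land f^\dual)\]
is a shallow $\cln{DM}$-formula. By Lemma~\ref{lem:lift}~(\ref{l:mon}), $g_\fii=h\lor(z\land f^\dual)$ has a shallow
$\cln{MPT}^2_1$-formula. We have $g_\fii\not\equiv h$ iff $f(a)=0$ and $f^\dual(a)=1$ for some~$a$. This says that $a$ and
its complement are independent in $H_\fii$, so such an $a$ exists iff $\fii$ is satisfiable. In that case, $g_\fii$ is
true on more than half of the assignments, hence $g_\fii\notin\cln D$. Again, there is no intermediate clone.

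(\ref{c}): Take $g_\fii=x\lor(y\land\neg z\land\fii)$, using Lemma~\ref{lem:lift}~(\ref{l:gen}). If $\fii$ is
unsatisfiable, $g_\fii\equiv x$. Otherwise, we obtain $y\land\neg z$ from $g_\fii$ by substituting constants. Then
$g_\fii$ is neither monotone nor affine, and it generates $\cln{PT}^\infty_1$ by Fact~\ref{fact:post}~(\ref{p:rest}).

(\ref{d}): Write $\neg z\land\fii$ as a shallow $\{\land,\neg\}$-formula. Replace each leaf $u$ with $\theta^3_2(x,y,u)$,
each $a\land b$ with $\theta^3_2(x,a,b)$, and each $\neg a$ with $x+y+a$. This gives a $\cln{DP}$-formula~$g_\fii$. For
$x=0$, the translation of a subformula $\psi$ computes $y\land\psi$, hence $g_\fii$ computes $y\land\neg z\land\fii$. If
$\fii$ is unsatisfiable, self-duality implies $g_\fii\equiv x$. Otherwise, $[g_\fii]=\cln{DP}$ as in~(\ref{c}).

(\ref{e}): By Lemma~\ref{lem:lift}~(\ref{l:gen}), the function
\[g_\fii=\theta^{k+1}_2(v_0,\dots,v_k)\lor\bigl(y\land\neg\fii(\vec u)\bigr)\]
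has a shallow $\cln{PT}^k_1$-formula. If $\fii$ is unsatisfiable, then $g_\fii\ge y$, so $g_\fii\in\cln{PT}^\infty_1$.
Otherwise, consider assignments $a_0,\dots,a_k$ such that $v_i$ is the only one of the variables $\vec v$ true
in~$a_i$. Let $a_0$ satisfy $y\land\fii$, and let $a_1,\dots,a_k$ set $y=0$ and $\vec u=\vec1$. They falsify $g_\fii$ and
cover all variables, hence $g_\fii\notin\cln T^{k+1}_1$. By Fact~\ref{fact:post}~(\ref{p:rest}),
$\cln{PT}^\infty_1\sqcup[g_\fii]=\cln{PT}^k_1$.
\end{proof}

The hypothesis of the next lemma holds whenever the block of $C$ has more than one element.

\begin{Lem}\label{lem:chain}
Assume that $K\nsset\cln A$. Let $C\sset K$ be a clone, which is large if $K\sset\cln M$. Then
$\widehat C=C\sqcup(K\cap\cln P)$ is the greatest element of the block of~$C$, and this block contains a finite chain
$C=C_0\hard C_1\hard\dots\hard C_l=\widehat C$.
\end{Lem}
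\begin{proof}
The greatest element of the block is $K\cap C^*$, and all clones between $C$ and $K\cap C^*$ belong to the block. We thus
have to show that $\widehat C=K\cap C^*$, and to find a chain from $C$ to~$\widehat C$.

Let $K\sset\cln M$, and let $E$ be generated by the constants in~$C$. A monotone function is either constant or
in~$\cln P$. It follows that $C$ and $C^*$ contain the same constants, and that
\[C=(C\cap\cln P)\sqcup E,\qquad K\cap C^*=(K\cap\cln P)\sqcup E=\widehat C.\]
By Fact~\ref{fact:post}~(\ref{p:large}), $C\cap\cln P\sset K\cap\cln P$ are large, and they are connected by a chain of
pairs from Lemma~\ref{lem:pairs} (\ref{a}) and~(\ref{b}). We join its members with~$E$, using~\eqref{eq:join}.

Let $K\nsset\cln M$. Then $K\cap\cln P$ is $\cln{DP}$ or some $\cln{PT}^k_\alpha$, $1\le k\le\infty$. Parts
(\ref{c})--(\ref{e}) of Lemma~\ref{lem:pairs} give a chain from $\bot$ to $K\cap\cln P$, and we join its members with~$C$.
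The identity $\widehat C=K\cap C^*$ is clear if $\cln P\sset K$ or $C\sset\cln P$. In the remaining case, $K\cap\cln P$ is
a maximal subclone of~$K$, and $K\cap\cln P\subsetneq\widehat C\sset K\cap C^*\sset K$.
\end{proof}

\begin{Thm}\label{thm:gen}
Let $Q$ be any set of subclones of $K=[B]$. If $Q$ is a union of blocks, then $B\text-\gen_Q\in\ptime$. Otherwise,
$B$-$\gen_Q$ is $\np$-hard or $\conp$-hard.
\end{Thm}
\begin{proof}
The first part follows from Lemma~\ref{lem:easy}. If $Q$ splits a block, this block contains a clone $C$ such that exactly
one of $C$ and $\widehat C$ is in~$Q$. Lemma~\ref{lem:chain} gives subclones $C_i\hard C_{i+1}$ of~$K$, exactly one of
which is in~$Q$. Fix a finite set $F_0$ of $B$-formulas generating~$C_i$. Then $\fii\mapsto F_0\cup\{g_\fii\}$ reduces
satisfiability to $B$-$\gen_Q$ if $C_{i+1}\in Q$, and to its complement if $C_i\in Q$.
\end{proof}

\subsection{The complexity of $B$-$\cmp_C$ and $B$-$\cmp^f$}\label{sec:fixed}

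We first complete the classification begun by B\"ohler and Schnoor~\cite{bs}.

\begin{Thm}\label{thm:fixC}
Let $C$ be a Boolean clone, and $K=[B]$. Then $B\text-\cmp_C\in\ptime$ in the following cases:
\begin{enumerate}
\item $K\sset\cln A$.
\item $K\sset\cln M$, and $K\cap C$ is small.
\item $K\cap\cln P\sset C$.
\end{enumerate}
In all other cases, $B$-$\cmp_C$ is $\conp$-complete.
\end{Thm}
\begin{proof}
Replacing $C$ with $K\cap C$, we may assume $C\sset K$. In each of the three cases, the subclones of~$C$ form a union of
blocks, so Theorem~\ref{thm:gen} applies. Indeed, these blocks are singletons in the first two cases, and in the third,
$C'\sset C$ implies $\widehat{C'}\sset C$.

Otherwise, Lemma~\ref{lem:chain} applies to~$C$, and $\widehat C\ne C$. The first proper step of the chain is a pair
$C\hard C'\ne C$, for which $g_\fii\in C$ iff $\fii$ is unsatisfiable. The upper bound is
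Fact~\ref{fact:jer}~(\ref{j:ub}).
\end{proof}

The problem $B$-$\cmp^f$ is trivial if $f$ is a projection or $f\notin K$, so we exclude these functions.

\begin{Thm}\label{thm:fixf}
Let $K=[B]$ and $f\in K\bez\bot$. Then $B\text-\cmp^f\in\ptime$ in the following cases:
\begin{enumerate}
\item\label{f:1} $K$ is a small monotone clone, $\cln{DM}$, or a subclone of~$\cln A$.
\item\label{f:2} $f$ is a constant~$\alpha$, and $K\sset\cln M$ or $K\sset\cln P_\alpha$.
\item\label{f:3} $[f]=[\neg]$ and $K=\cln D$.
\item\label{f:4} $f\in\cln T^\infty_\alpha$ and $K\sset\cln{MT}^3_\alpha$ for some $\alpha\in\two$.
\end{enumerate}
In all other cases, $B$-$\cmp^f$ is $\np$-complete.
\end{Thm}
\begin{proof}
The problem is $B$-$\gen_Q$ for $Q=\{C\sset K:f\in C\}$, and it is in~$\np$. Case (\ref{f:1}) follows from
Fact~\ref{fact:jer}~(\ref{j:p}). In case~(\ref{f:2}), $f\in[F]$ iff $F\nsset\cln P_{1-\alpha}$, and in
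case~(\ref{f:3}), $f\in[F]$ iff $F\nsset\cln P$; to see this, identify all variables in a member of~$F$. In
case~(\ref{f:4}), we may assume that $f$ is not constant, so $f\in\cln{MPT}^\infty_\alpha$. Every large subclone of~$K$ is
$\cln{MPT}^j_\alpha$ or $\cln{MT}^j_\alpha$ for some $j\ge3$, hence it contains~$f$, and $Q$ is a union of blocks.

Assume that none of the four cases holds. Since $Q$ is closed upwards, the proof of Theorem~\ref{thm:gen} gives
$\np$-hardness once we find a block that $Q$ splits.

Let $K\sset\cln M$. Then $f$ is not constant, thus $K\cap\cln P\in Q$. It suffices to find a large subclone of
$K\cap\cln P$ that omits~$f$. By Fact~\ref{fact:post}~(\ref{p:inf}), there is $\alpha$ such that
$\cln{MPT}^j_\alpha\sset K$ for all sufficiently large~$j$. If $f\notin\cln T^\infty_\alpha$, one of these clones
omits~$f$. If $f\in\cln T^\infty_\alpha$, then $K\nsset\cln{MT}^3_\alpha$, and Fact~\ref{fact:post}~(\ref{p:large}) implies
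$\cln{DM}\sset\cln{MPT}^2_\alpha\sset K$. Here $f\notin\cln{DM}$, as $\cln{DM}$ is a minimal clone not included in
$\cln T^\infty_\alpha$.

Let $K\nsset\cln M$, so that blocks are given by types. The function $\delta(x)=f(x,\dots,x)$ generates a clone of the same
type as~$[f]$, and we are done unless $f\in[\delta]$. In that case, $f$ is constant or $[f]=[\neg]$. Since (\ref{f:2})
and~(\ref{f:3}) fail, Fact~\ref{fact:post}~(\ref{p:rest}) leaves only $K=\top$. The clones $\top$, $[\neg]$, and $[0,1]$
lie in the same block, and one of the last two omits~$f$.
\end{proof}

For example, deciding whether given monotone circuits can express $\lor$ is $\np$-complete, but it is in~$\ptime$ for
circuits made of $\theta^4_2$-gates, although $\{\theta^4_2\}$-$\cmp$ is $\tpt$-complete.

\section{Larger domains}\label{sec:dom}

Fix $d\ge3$, and a finite set generating all operations on $\dom=\{0,\dots,d-1\}$. Let $\cmp(d)$ and $\cmp_C(d)$ be the
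analogues of $\cmp$ and $\cmp_C$ for circuits over this basis. We will show that they can be as hard as the brute-force
algorithm allows. Like Kozik~\cite{kozik}, we simulate an alternating machine by finitely many operations, but we have to
do so with three values. In Section~\ref{sec:sets}, we encode computations by rules acting on sets, that is, on Boolean
vectors. In Section~\ref{sec:ops}, we turn the rules into operations, with the value~$2$ in its customary role of
``undefined''.

\subsection{Encoding computations by sets}\label{sec:sets}

Let $\Sigma$ be a finite alphabet with distinguished letters $a_0$ and~$a_1$, and let $\Delta\sset(\Sigma^2)^3$. The
\emph{derivable} words of length~$N$ form the least set that contains $a_1a_0^{N-1}$, and that contains $u\gamma v$
whenever it contains $u\beta v$ and $u\beta'v$ with $\p{\beta,\beta',\gamma}\in\Delta$.

\begin{Lem}\label{lem:atm}
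For suitable fixed $\Sigma$ and~$\Delta$, the following problem is $\EEXP$-hard: given $m\ge1$ in unary and a word $w$
of length at most $N=2^{m+1}+1$, is $wa_0^{N-|w|}$ derivable?
\end{Lem}
\begin{proof}
Alternating exponential space equals $\EEXP$~\cite{cks}. Fix a one-tape alternating machine for a $\EEXP$-complete
language that stays within the first $2^m$ cells, where $m$ is polynomial in the input length. We may assume that each
universal configuration has two successors, which differ from it only in the state. We may also assume that the only
final accepting configuration has a blank tape, with the head on the first cell.

Write configurations as words of length~$N$ in which the scanned symbol is paired with the state, so that the final
accepting one is $a_1a_0^{N-1}$. Each step rewrites two adjacent letters, one of which carries the state. Put
$\p{\beta,\beta,\gamma}$ in~$\Delta$ if an existential step can rewrite $\gamma$ to~$\beta$, and put
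$\p{\beta,\beta',\gamma}$ in~$\Delta$ if the two branches of a universal step rewrite $\gamma$ to $\beta$ and~$\beta'$.
The definition of derivable words then becomes the inductive definition of configurations leading to acceptance.
\end{proof}

Fix such $\Sigma$ and~$\Delta$. Given $m$, let $N=2^{m+1}+1$, and let $X$ be the disjoint union of
\[S=\{s_0,\dots,s_5\},\qquad I=\{c_0,\dots,c_{m-1}\},\qquad G=\{0,\dots,N-1\}\times\Sigma.\]
We identify subsets of~$X$ with their characteristic functions. We split $X$ into $r=7+2|\Sigma|$ nonempty \emph{regions}
$X_0,\dots,X_{r-1}$, listed in a fixed order: the six singletons $\{s_i\}$, the set~$I$, and the sets
\[G_{\ep,a}=\{\p{p,a}\in G:p\equiv\ep\ (\mathrm{mod}\ 2)\},\qquad\ep\in\two,\ a\in\Sigma.\]
For $\sigma<3$, a set $Y\sset X$ has \emph{sort}~$\sigma$ if $Y\cap S=\{s_\sigma,s_3,s_4\}$. We use three kinds of sets.
\begin{itemize}
\item The \emph{code} of a word $u\in\Sigma^N$ is $\overline u=\{s_2,s_3,s_4\}\cup\{\p{p,u_p}:p<N\}$. It has sort~$2$.
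\item \emph{Selectors} serve to address the \emph{windows} $W_p=\{p,p+1\}\times\Sigma$, $p<N-1$. For $\ep,b\in\two$ and
$i<m$, we have a selector of sort~$\ep$,
\[Z_{\ep,i,b}=\{s_\ep,s_3,s_4\}\cup\bigl(I\bez\{c_i\}\bigr)\cup
  \bigcup\{W_{2q+\ep}:q<2^m,\text{ the $i$th bit of $q$ is }b\}.\]
\item \emph{Keys} will let an operation recognize the regions. Fix a graph on $\{0,\dots,r-1\}$ with no nontrivial
automorphism, such as the tree formed by paths of lengths $1$, $2$, and $r-4$ from a common vertex. Let
$J_0,\dots,J_{t-1}$ list the one-element sets of vertices, the edges, and the complements of all these sets. The keys are
$L_j=\bigcup_{i\in J_j}X_i$, $j<t$.
\end{itemize}
The numbers $r$ and~$t$ do not depend on~$m$. A key is a union of at most $2$ or at least $r-2$ regions, so it has no
sort.

The \emph{initial} sets are the keys, the selectors, and the code of $a_1a_0^{N-1}$. A set is \emph{reachable} if it can be
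obtained from initial sets by the following rules, where $\ep\in\two$, $\p{\beta,\beta',\gamma}\in\Delta$, and
$E_{\ep,ab}=G_{\ep,a}\cup G_{1-\ep,b}$ for $ab\in\Sigma^2$.
\begin{itemize}
\item[(R1)] From $Z$ and $Z'$ of sort~$\ep$, obtain $Z\cap Z'$.
\item[(R2)] Let $Z$ have sort~$\ep$, $Z\cap I=\nul$, and $V=Z\cap G$. Let $Y$ and $Y'$ have sort~$2$, and
\[Y\bez V=Y'\bez V,\qquad Y\cap V=E_{\ep,\beta}\cap V,\qquad Y'\cap V=E_{\ep,\beta'}\cap V.\]
From $Z$, $Y$, and~$Y'$, obtain $(Y\bez V)\cup(E_{\ep,\gamma}\cap V)$.
\end{itemize}

\begin{Lem}\label{lem:reach}
Every reachable set is a key or has a sort. A word $u\in\Sigma^N$ is derivable iff $\overline u$ is reachable.
\end{Lem}
\begin{proof}
The result of (R1) has sort~$\ep$, and that of (R2) has sort~$2$. This gives the first claim, and shows that the reachable
sets of sort $\ep\in\two$ are the intersections of selectors of this sort. Such an intersection $Z$ is disjoint from~$I$ iff
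it involves $Z_{\ep,i,0}$ or $Z_{\ep,i,1}$ for each~$i$. Since the windows $W_{2q+\ep}$ are pairwise disjoint,
$V=Z\cap G$ is then empty or equal to one of them, and each of them arises in this way.

If $V$ is empty, (R2) returns~$Y$. Suppose that $V=W_p$, where $p\equiv\ep\pmod2$, and that $Y$ and $Y'$ are codes. The
conditions of (R2) say that they are the codes of $u\beta v$ and $u\beta'v$ for some $u$, $v$ with $|u|=p$, and the result
is the code of $u\gamma v$. By induction, the reachable sets of sort~$2$ are exactly the codes of derivable words.
\end{proof}

\subsection{Hardness of $\cmp(d)$}\label{sec:ops}

There are finitely many rules, one for each choice of the parameters $\ep$, $\beta$, $\beta'$,~$\gamma$. They act
pointwise, and the only fixed sets they mention are unions of regions. Thus, a rule $\rho$ with $l$ premises is described by
partial functions $\rho_0,\dots,\rho_{r-1}$ from $\two^l$ to~$\two$, independent of~$m$, as follows. The rule applies to
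$Y_0,\dots,Y_{l-1}$ iff $\rho_i(Y_0(x),\dots,Y_{l-1}(x))$ is defined for all $i<r$ and $x\in X_i$, and this is then the
value of the result at~$x$.

For $i<r$, let $\kappa_i\in\two^t$ have $j$th coordinate~$1$ iff $i\in J_j$. These vectors are distinct, and $\kappa_i$
lists the values of the keys on~$X_i$. Let $F_d$ be the finite set consisting of these operations on~$\dom$:
\begin{itemize}
\item For each rule~$\rho$, the $(t+l)$-ary operation $g_\rho$ such that $g_\rho(\kappa_i,\vec y)=\rho_i(\vec y)$
whenever the right-hand side is defined, and whose other values are~$2$.
\item The operation $e(x,y)$ equal to $x$ if $x\in\two$ and $y=0$, and to $2$ otherwise.
\item All binary operations with values in $\{0,2\}$.
\end{itemize}
If we read $0$ and~$2$ as truth values, the last item provides the tests $x=a$ and the Boolean connectives. Hence $[F_d]$
contains all operations with values in $\{0,2\}$.

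There are $n=t+4m+1$ initial sets. Let $\iota(x)\in\two^n$ list their values at $x\in X$. The map $\iota$ is injective, and
we can invert it in time polynomial in~$m$. Indeed, the keys determine the region of~$x$. Within~$I$, the point $c_i$ is the
only one outside $Z_{0,i,0}$. A point $\p{p,a}\in G$ lies in no selector of sort~$0$ if $p=N-1$; otherwise, these
selectors determine $\lfloor p/2\rfloor$, while the region determines $a$ and the parity of~$p$.

For $u\in\Sigma^N$, define $f_u\colon\dom^n\to\dom$ by $f_u(\iota(x))=\overline u(x)$, and by $f_u=2$ outside the range
of~$\iota$.

\begin{Lem}\label{lem:sim}
A word $u\in\Sigma^N$ is derivable iff $f_u\in[F_d]$.
\end{Lem}
\begin{proof}
We call $h\circ\iota\colon X\to\dom$ the \emph{trace} of an $n$-ary operation~$h$. The traces of projections are the initial
sets, and composition acts on traces pointwise.

With the keys as its first $t$ arguments, $g_\rho$ carries out the rule~$\rho$. Thus, each reachable set is the trace of
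an operation in $[F_d]$. If $u$ is derivable, take $h\in[F_d]$ with trace~$\overline u$. Let $h'$ be $0$ on the range
of~$\iota$, and $2$ elsewhere. Then $f_u=e(h,h')\in[F_d]$.

For the converse, call a function $X\to\dom$ \emph{admissible} if it takes the value~$2$, or it is the empty set, or it is
a reachable set. We claim that the operations from $F_d$ preserve admissibility. Then $f_u\in[F_d]$ implies that the
nonempty set $\overline u$ is reachable, and we conclude by Lemma~\ref{lem:reach}.

Consider an application of an operation from $F_d$ to admissible arguments, and assume that the result does not take the
value~$2$. If the operation has values in $\{0,2\}$, the result is~$\nul$. If it is~$e$, the result is the first
argument. It remains to consider $g_\rho(L'_0,\dots,L'_{t-1},\vec Y)$. Here all arguments must be $\two$-valued, hence
empty or reachable. Moreover, for each $x\in X$ there is $\tau(x)<r$ such that
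$\p{L'_j(x):j<t}=\kappa_{\tau(x)}$; that is,
\[L'_j=\tau^{-1}(J_j),\qquad j<t.\]

We show that $L'_j=L_j$. The list of the $L'_j$ is closed under complements in~$X$. The complement of~$\nul$ is neither a
key nor a set with a sort. The same holds for the complement of a set with a sort, as it contains exactly three points
of~$S$ and omits~$s_3$. These complements are nonempty, so they are not admissible. Thus, every $L'_j$ is a key.

In particular, each of the $r$ fibres $\tau^{-1}(\{i\})$ is a nonempty union of regions. As there are $r$ regions,
$\tau^{-1}(\{i\})=X_{\pi(i)}$ for a permutation~$\pi$. If $J_j$ is an edge, then $L'_j$ is a key consisting of two regions,
so $\pi(J_j)$ is an edge, too. Hence $\pi$ is an automorphism of our graph, and it must be the identity.

It follows that $\rho$ applies to~$\vec Y$, and that $g_\rho$ returns its result. The sets $\vec Y$ have sorts, so they are
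nonempty, and therefore reachable. Thus, the result is reachable.
\end{proof}

\begin{Thm}\label{thm:dom}
For every $d\ge3$, $\cmp(d)$ is $\EEXP$-complete. So is $\cmp_C(d)$ for the finitely generated clone $C=[F_d]$.
\end{Thm}
\begin{proof}
In an instance of $\cmp(d)$ of length~$s$, we may drop unused variables, and assume that all arities are at most~$s$. There
are at most $d^{d^s}$ operations of the arity of~$f$. We list the tables of those in $[F]$ by closing the projections
under~$F$. This takes at most $d^{d^s}$ rounds, each with at most $s\,d^{sd^s}$ compositions, hence time $2^{2^{O(s)}}$.

For hardness, let $\p{m,w}$ be an instance of the problem from Lemma~\ref{lem:atm}, and $u=wa_0^{N-|w|}$. By
Lemma~\ref{lem:sim}, we only need to construct a circuit for~$f_u$. Given $m$, $w$, and $\vec a\in\dom^n$, we can compute
$f_u(\vec a)$ in polynomial time: we find the only possible $x$ with $\iota(x)=\vec a$, check this equation, and test if
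$x\in\overline u$. The usual simulation of polynomial time gives in logspace a Boolean circuit computing $f_u$ on binary
encodings of elements of~$\dom$. The Boolean gates, the bits of the encoding, and the decoding map extend to operations
on~$\dom$, so we can replace them with fixed circuits over our basis.
\end{proof}

\begin{Rem}
If we start in Lemma~\ref{lem:atm} from an alternating polynomial-space machine, then $m$ and~$n$ are logarithmic, and the
whole table of $f_u$ can be written in logspace. Thus, a clone with an $\EXP$-complete membership problem for tables, as
in~\cite{kozik}, exists on each finite domain of size at least~$3$.
\end{Rem}

\section{Conclusion}\label{sec:concl}

The $\tpt$-completeness of Boolean clone membership has a single cause, the infinite chains in Post's lattice. It holds
for every input basis whose clone lies above such a chain, monotone or not, and it needs no randomness. With the results
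of~\cite{jer} on the other bases, this gives a trichotomy for $B$-$\cmp$. The problems $B$-$\cmp_C$ and $B$-$\cmp^f$ obey
dichotomies for all values of their parameters.

On domains of size at least~$3$, the complexity of $\cmp$ rises to $\EEXP$, which is strictly larger than $\tpt$ by the time
hierarchy theorem. We have not attempted to classify restricted input bases on these domains, where no description of
the lattice of clones is available.

\end{document}
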